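\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ceq}{\coloneqq}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\GRH}{\mathrm{GRH}_{q}}

\title[Exhaustive prime number races to every large modulus]
{Exhaustive prime number races with many contestants\\ to every large modulus}
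\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Shanks--R\'enyi prime number race under the Generalized Riemann
Hypothesis, with no assumption on linear independence or simplicity of the zeros.
We show that for each $r$ and \emph{every} large modulus $q$, a positive
proportion of the races with $r$ contestants take all $r!$ orderings, each on a
set of positive lower density. Moreover, every dense set of reduced residue
classes contains such a race with $(1-\e)\log\log q/\log\log\log q$ contestants.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statements of results}}

Comparative prime number theory is concerned with inequalities between the
counting functions $\pi(x;q,a)$ of primes in arithmetic progressions.
Let $a_1,\dots,a_r$ be distinct reduced residue classes modulo $q$.
The Shanks--R\'enyi race problem, recorded by Knapowski--Tur\'an \cite{KT}, asks
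whether
\begin{align}\label{race}
  \pi(x;q,a_{\sigma(1)})>\pi(x;q,a_{\sigma(2)})>\cdots>\pi(x;q,a_{\sigma(r)})
\end{align}
has arbitrarily large solutions $x$ for every permutation $\sigma$. If it does,
the race is called \emph{exhaustive}.
Littlewood \cite{Li} showed that the races modulo $3$ and $4$ are exhaustive, and
Sneed \cite{Sn} did so for all two-way races with $q\le100$. If the $L$-functions
modulo $q$ have no zero in $(0,1)$, a two-way race is also known to be exhaustive
when it involves the class $1$ \cite{KT}, or two squares or two non-squares
\cite{Kat}.

For more contestants one assumes the Generalized Riemann Hypothesis for the
Dirichlet $L$-functions modulo $q$, which we denote by $\GRH$. The reason is that,
by work of Ford--Konyagin \cite{FK1}, suitable hypothetical zeros off the critical
line would suppress an ordering in any given three-way race.
Rubinstein--Sarnak \cite{RS} proved that all races modulo $q$ are exhaustive under
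$\GRH$ together with the hypothesis LI that the non-negative ordinates of the zeros
are linearly independent over $\QQ$. Later Martin--Ng \cite{MN} weakened LI to the
existence of sufficiently many ordinates that take part in no linear relation.
Such hypotheses seem far out of reach. It is an open problem even to show that the
ordinates are not all rational multiples of one number \cite[\#1]{HKMN}.

Under $\GRH$ alone, Kaczorowski \cite{K1} proved that the class $1$ comes first,
and also last, on sets of positive lower density. He obtained further special
orderings in \cite{K3}, and all $24$ orderings of the functions $\psi(x;5,a)$ in
\cite{K2}. These results do not say whether $\GRH$ implies the existence of even
one exhaustive race with a large number of contestants. We show that such races
exist to every large modulus, and that they make up a positive proportion of all
races.

\begin{theorem}\label{ThmProp}
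Let $0<\e<1$. There is a constant $C=C(\e)>0$ with the following property.
Let $q\ge q_0(\e)$, assume $\GRH$, and let
\begin{align}\label{range}
  2\le r\le(1-\e)\frac{\log\log q}{\log\log\log q}.
\end{align}
Then for at least $\exp(-Cr^{4}\,r!)\,\phi(q)^{r}$ tuples $(a_1,\dots,a_r)$ of
reduced residue classes modulo $q$, each of the $r!$ orderings \eqref{race} holds
on a set of $x$ of positive lower density.
\end{theorem}

\begin{remark}
Density means natural density, so the lower logarithmic densities are positive as
well. The zeros may be multiple, may be shared by different $L$-functions, may lie
at $s=\frac12$, and may satisfy any linear relations. In contrast to
\cite{MN,RS}, we do not show that the logarithmic densities exist, and we cannot
treat a tuple that is prescribed in advance.
\end{remark}

\begin{remark}
Races in which $r$ grows with $q$ were studied by Lamzouri \cite{La},
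Harper--Lamzouri \cite{HL} and Ford--Harper--Lamzouri \cite{FHL}. They estimate
the densities of the orderings in ranges much wider than \eqref{range}, but they
assume LI. We know of no earlier result that gives exhaustive races with
arbitrarily many contestants without an independence hypothesis.
\end{remark}

Our method also shows that the contestants can be found inside any dense set of
classes, and that they overtake each other by wide margins. Throughout the paper
we write
\[
  G\ceq(\ZZ/q\ZZ)^{\times},\qquad \LL\ceq\log q,\qquad
  E(x;q,a)\ceq\frac{\log x}{\sqrt x}\bigl(\phi(q)\pi(x;q,a)-\pi(x)\bigr).
\]
For $a_1,\dots,a_r\in G$ we put
\[
  \mathcal P(a_1,\dots,a_r)\ceq
  \Bigl\{x\ge2\;:\;E(x;q,a_j)-E(x;q,a_{j+1})>\frac{\sqrt q}{\LL^{13}}
  \ \text{ for }1\le j<r\Bigr\}.
\]
We call the race between $a_1,\dots,a_r$ \emph{strongly exhaustive} if
$\mathcal P(a_{\sigma(1)},\dots,a_{\sigma(r)})$ has positive lower density for
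every $\sigma$. This forces the $a_j$ to be distinct. The races that we count in
Theorem \ref{ThmProp} are all of this kind.

\begin{theorem}\label{ThmDense}
Let $0<\e,\alpha<1$ and $q\ge q_0(\e,\alpha)$. Assume $\GRH$, and let $r$ satisfy
\eqref{range}. Then every set $\cA\subset G$ with $|\cA|\ge\alpha\phi(q)$ contains
$r$ classes whose race is strongly exhaustive. In particular, all but at most
$\alpha\phi(q)$ elements of $G$ can be partitioned into strongly exhaustive races
with $r$ contestants each.
\end{theorem}

For slightly smaller $r$, we can find a large set of classes in which
\emph{all} races with $r$ contestants are exhaustive.

\begin{theorem}\label{ThmAll}
Let $0<\e,\alpha<1$ and $q\ge q_0(\e,\alpha)$. Assume $\GRH$, and let
$2\le r\le\frac{\e}{4}\frac{\log\log q}{\log\log\log q}$. Then every set
$\cA\subset G$ with $|\cA|\ge\alpha\phi(q)$ has a subset $\mathcal B$ with
\[
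  |\mathcal B|\ge\exp\bigl((\log q)^{1-\e}\bigr)
\]
such that the race between any $r$ distinct elements of $\mathcal B$ is strongly
exhaustive.
\end{theorem}

\begin{remark}
Under $\GRH$ and LI, the limiting distribution of $E(x;q,a)-E(x;q,b)$ for
$a\ne b$ has variance asymptotic to $2\phi(q)\log q$ (see \cite{FM}). So the margin
$\sqrt q/\LL^{13}$ is within a power of $\log q$ of the expected distance between
two contestants. The proof also localizes the orderings: each of them occurs in
$[c(q)X,X]$ for all large $X$, where $c(q)>0$.
\end{remark}

We deduce the three theorems from an unconditional result on the functions
$\theta(y;q,a)=\sum_{p\le y,\ p\equiv a\ (q)}\log p$ at the early times
\[
  \cY\ceq\{k\phi(q)\;:\;k\in\ZZ,\ 1\le k\le\LL^{8}\}.
\]
An \emph{$(r,d)$-grid} is a family of classes $a_{\bm z}\in G$, indexed by
$\bm z\in\{1,\dots,r\}^{d}$, for which there are $y_1,\dots,y_d\in\cY$ such that
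\begin{align}\label{grid}
  \theta(y_i;q,a_{\bm z})-\theta(y_i;q,a_{\bm z'})\ge\LL^{-8}
  \qquad\text{whenever } z_i>z_i'.
\end{align}
In other words, there are $r$ separated levels at each of $d$ times, and every
possible sequence of levels is followed by some class.

\begin{proposition}\label{PropGrid}
Let $0<\e,\alpha<1$. There are positive constants $B_0$, $C_0$, $q_0$ depending
only on $\e$ and $\alpha$ with the following property. Let $q\ge q_0$, and let the
integers $r,d$ and the real number $B$ satisfy
\[
  2\le r\le\log\LL,\qquad 1\le d\le\LL^{1-\e},\qquad
  \max\{B_0,(rd)^2\}\le B\le\LL^{6}.
\]
Suppose that the classes in $\cA\subset G$ together contain at least
$\alpha B\phi(q)$ primes $p\le B\phi(q)\LL$. Then there are a set $\cA'\subset\cA$
and a positive integer $Z$ with
\[
  |\cA'|\ge\phi(q)/C_0,\qquad \log Z\le C_0\,rd\log r\log B,
\]
such that $Z$ independent uniformly random elements of $\cA'$ include an
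$(r,d)$-grid with probability at least $\frac12$.
\end{proposition}

The members of a grid are distinct, so that $r^d\le\phi(q)$. Hence the exponent
$1-\e$ in the range of $d$ cannot be replaced by any number larger than $1$.

We now explain informally why small primes decide the race for large $x$.
Under $\GRH$ the normalized sums over zeros in the explicit formula are almost
periodic in $\log x$, so a configuration that they take once will return forever.
This principle is the basis of Kaczorowski's work \cite{K1,K2,K3}; see
\cite[Section 4.1]{FK2} for an account. We apply it at heights $y=q\LL^{O(1)}$.
There a difference of only $\LL^{-O(1)}$ between two values of $\theta(y;q,a)$
becomes $q^{1/2-o(1)}$ after normalization, while Chebyshev's bias is $q^{o(1)}$.
For example, suppose that up to height $y$ the classes $a$ and $b$ contain just one
prime each, $p$ and $p'$, with $p'>2p$. Then $a$ leads the weighted race once $p$
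has appeared, and $b$ leads by more than $\log2$ once $p'$ has appeared.

To produce all $r!$ orderings, one would like to place many primes of each class
in prescribed positions, which is a problem of Hardy--Littlewood type. We use only
an upper bound sieve. It shows that no trajectory $y\mapsto\theta(y;q,a)$ is
closely followed by too many classes, so there are many different trajectories.
A form of the Sauer--Shelah lemma then forces a grid to be present among them.

It remains open whether $\GRH$ implies that every race modulo $q$ is exhaustive.
It would also be interesting to go beyond the range \eqref{range}. This would need
a new idea, since our argument uses a grid with $d=r!$.

\section{\textbf{Preliminaries}}

The letter $p$ always denotes a prime, and $\chi_0$ is the principal character
modulo $q$. We write $\psi(x,\chi)=\sum_{n\le x}\Lambda(n)\chi(n)$. Under $\GRH$,
the nontrivial zeros of $L(s,\chi)$ are denoted by $\frac12+i\gamma_\chi$ and are
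counted with multiplicity. We use the bound $\phi(q)\gg q/\log\LL$ without further
comment.

\begin{lemma}\label{LemEF}
Assume $\GRH$ and let $\chi\ne\chi_0$. For $t\in\RR$, the number of $\gamma_\chi$
in $[t,t+1]$ is $O(\log(q(|t|+2)))$. For $x,T\ge2$ we have
\[
  \psi(x,\chi)=-\sum_{|\gamma_\chi|\le T}
  \frac{x^{1/2+i\gamma_\chi}}{\frac12+i\gamma_\chi}
  +O\Bigl(\frac{x\log^2(qxT)}{T}+\log^2(qx)\Bigr).
\]
The implied constants are absolute.
\end{lemma}

\begin{proof}
For primitive characters see \cite[Chapters 16 and 19]{Da}. The constant term of
the explicit formula given there is
$\ll\log q+\sum_{|\gamma_\chi|<1}|\frac12+i\gamma_\chi|^{-1}\ll\log q$.
Passing to an induced character changes $\psi(x,\chi)$ by $O(\log q\log x)$.
\end{proof}

\begin{lemma}\label{LemRS}
Assume $\GRH$. For $a\in G$ and $x\ge2$ we have
\[
  E(x;q,a)=-c(q,a)+\frac1{\sqrt x}\sum_{\chi\ne\chi_0}\ol\chi(a)\psi(x,\chi)
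  +O_q\Bigl(\frac1{\log x}\Bigr),
\]
where $c(q,a)\ceq\#\{b\in G:b^2=a\}-1\ll q^{1/3}$.
\end{lemma}

\begin{proof}
The formula is \cite[Lemma 2.1]{RS}. The number of square roots of $a$ is at most
twice the number of divisors of $q$, which gives the last bound.
\end{proof}

\begin{lemma}\label{LemLS}
Let $\mathcal N$ be a subset of a block of $K\ge2$ consecutive integers, and let
$\mathcal Q$ be a finite set of primes. Suppose that $\mathcal N$ avoids $\nu(p)<p$
residue classes modulo each $p\in\mathcal Q$, and that
$\sum_{p\in\mathcal Q}\nu(p)\frac{\log p}{p}\le\frac14\log K$. Then
\[
  |\mathcal N|\le4K\prod_{p\in\mathcal Q}\Bigl(1-\frac{\nu(p)}{p}\Bigr).
\]
\end{lemma}

\begin{proof}
The large sieve \cite[Theorem 7.14]{IK} gives $|\mathcal N|\le2K/S$, where $S$ is
the sum of $\prod_{p\mid m}\frac{\nu(p)}{p-\nu(p)}$ over the squarefree
$m\le\sqrt K$ composed of primes in $\mathcal Q$. Form a random squarefree number
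$m$ by including each $p\in\mathcal Q$ independently with probability $\nu(p)/p$.
Then $S\prod_{p\in\mathcal Q}(1-\nu(p)/p)$ is the probability that $m\le\sqrt K$.
The expectation of $\log m$ is at most $\frac14\log K$, so this probability is at
least $\frac12$ by Markov's inequality.
\end{proof}

Let $\Omega$ be a finite set. We say that $\cV\subset\Omega^{N}$
\emph{$R$-shatters} $d$ given coordinates if its projection to these coordinates
contains a product $\Omega_1\times\cdots\times\Omega_d$ with $|\Omega_i|=R$ for all
$i$. The next lemma is a known extension of the lemma of Sauer \cite{Sa} and Shelah
\cite{Sh}; see Daniely--Schapira--Shahaf \cite{DSS} and Charikar--Pabbaraju
\cite[Theorem 7]{CP}. We include a proof of the form that we need.

\begin{lemma}\label{LemSS}
Let $R\ge2$, $d\ge1$ and $1\le|\Omega|\le M$. If $\cV\subset\Omega^{N}$ and
$|\cV|>R^{N}M^{R(d-1)}$, then $\cV$ $R$-shatters some $d$ coordinates.
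\end{lemma}

\begin{proof}
Let $f(N,d)$ be the largest size of a subset of $\Omega^N$ that $R$-shatters no
$d$ coordinates. Every nonempty set shatters the empty set of coordinates, so
$f(N,0)=0$. Also $f(0,d)\le1$.

Let $N,d\ge1$ and let $\cV$ attain $f(N,d)$. Denote by $\cV'$ its projection to
the first $N-1$ coordinates, and by $k(\bm v)$ the number of extensions of
$\bm v\in\cV'$ to an element of $\cV$. For an $R$-element set $S\subset\Omega$, put
$\cV_S=\{\bm v\in\cV':\{\bm v\}\times S\subset\cV\}$. Since
$k\le R-1+\binom kR$ for every integer $k\ge0$, we have
\[
  |\cV|=\sum_{\bm v\in\cV'}k(\bm v)\le(R-1)|\cV'|+\sum_S|\cV_S|.
\]
The set $\cV'$ shatters no $d$ coordinates. The set $\cV_S$ shatters no $d-1$
coordinates, because otherwise $\cV$ would shatter these together with the last
one. Therefore
\[
  f(N,d)\le(R-1)f(N-1,d)+M^{R}f(N-1,d-1),
\]
and induction on $N$ gives $f(N,d)\le R^{N}M^{R(d-1)}$ for all $d\ge1$.
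\end{proof}

\section{\textbf{Approximate formulae and recurrence of orderings}}

In this section we show that an ordering seen at a time in $\cY$ returns with
positive lower density, apart from a few exceptional classes. This is a version of
Kaczorowski's principle \cite{K1} in which the errors are controlled in terms of
$q$. Throughout the section we assume $\GRH$ and take $q$ larger than an absolute
constant. Implied constants are absolute unless indicated otherwise.

\begin{proposition}\label{PropRec}
There is a set $\cE\subset G$ with $|\cE|\le q^{2/3}$ such that the following
holds. Let $2\le r\le\LL$ and $a_1,\dots,a_r\in G\setminus\cE$. If
\begin{align}\label{early}
  \theta(y;q,a_j)-\theta(y;q,a_{j+1})\ge\LL^{-8}\qquad(1\le j<r)
\end{align}
for some $y\in\cY$, then $\mathcal P(a_1,\dots,a_r)$ has positive lower density.
\end{proposition}

The proof compares both the small and the large primes with the trigonometric
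polynomials
\[
  F_a(u)\ceq-\sum_{\chi\ne\chi_0}\ol\chi(a)\sum_{|\gamma_\chi|\le q^{5}}
  \frac{e^{i\gamma_\chi u}}{\frac12+i\gamma_\chi}\qquad(a\in G).
\]
For $y\in\cY$ we put $I_y\ceq[\log y,\log(y+1))$. Its length satisfies
$q^{-2}\le|I_y|\le1$. We begin with the small primes.

\begin{lemma}\label{LemSmall}
There is a set $\cE\subset G$ with $|\cE|\le q^{2/3}$ such that for all
$a\in G\setminus\cE$ and $y\in\cY$, the inequality
\begin{align}\label{small}
  \Bigl|F_a(u)-e^{-u/2}\bigl(\phi(q)\theta(y;q,a)-\psi(y,\chi_0)\bigr)\Bigr|
  \le q^{1/3}
\end{align}
holds for all $u\in I_y$ outside a set of measure at most $q^{-1/6}|I_y|$.
\end{lemma}

\begin{proof}
Let $y\in\cY$ and $u\in I_y$. Then $\phi(q)\le e^u\le q^2$, and
$\psi(e^u,\chi)=\psi(y,\chi)$ because $y$ is an integer. By the orthogonality of
characters and Lemma \ref{LemEF} with $T=q^5$,
\[
  D_a(u)\ceq F_a(u)-e^{-u/2}\bigl(\phi(q)\psi(y;q,a)-\psi(y,\chi_0)\bigr)
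  =e^{-u/2}\sum_{\chi\ne\chi_0}\ol\chi(a)\Delta_\chi(u),
\]
where $\Delta_\chi(u)\ll\LL^2$ does not depend on $a$. Using orthogonality again,
we find that
\[
  \sum_{a\in G}|D_a(u)|^2=e^{-u}\phi(q)\sum_{\chi\ne\chi_0}|\Delta_\chi(u)|^2
  \ll q\LL^4 .
\]
Hence, for each $y$, there are $O(q^{1/2}\LL^4)$ classes $a$ with
$\int_{I_y}|D_a(u)|^2\,du>q^{1/2}|I_y|$. Let $\cE$ consist of these classes for all
$y\in\cY$, together with the classes that contain a prime power
$p^k\le\phi(q)\LL^8$ with $k\ge2$. Then $|\cE|\ll q^{1/2}\LL^{12}$, so that
$|\cE|\le q^{2/3}$. For $a\notin\cE$ we have $\psi(y;q,a)=\theta(y;q,a)$, and the
assertion follows from Chebyshev's inequality.
\end{proof}

Next we turn to the large primes.

\begin{lemma}\label{LemLarge}
For all $a\in G$ and $v\ge v_0(q)$ we have
\[
  \int_v^{v+1}\bigl|E(e^u;q,a)+c(q,a)-F_a(u)\bigr|^2\,du\ll q^{-3}\LL^2 .
\]
\end{lemma}

\begin{proof}
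By Lemma \ref{LemRS}, and Lemma \ref{LemEF} with $T=e^v$, we have for
$v\le u\le v+1$
\[
  E(e^u;q,a)+c(q,a)-F_a(u)=-\sum_{\chi\ne\chi_0}\ol\chi(a)S_\chi(u)
  +O_q\Bigl(\frac1v\Bigr),
  \quad
  S_\chi(u)\ceq\sum_{q^5<|\gamma_\chi|\le e^v}
  \frac{e^{i\gamma_\chi u}}{\frac12+i\gamma_\chi}.
\]
We majorize the indicator function of $[v,v+1]$ by $e^{1-|u-v|}$, expand the
square, and group the ordinates into unit intervals. With
$b_k=\log(q|k|)/|k|$ this gives
\[
  \int_v^{v+1}|S_\chi(u)|^2\,du
  \ll\sum_{|k|,|k'|\ge q^5-1}\frac{b_kb_{k'}}{1+(k-k')^2}
  \ll\sum_{|k|\ge q^5-1}b_k^2\ll q^{-5}\LL^2 .
\]
There are fewer than $q$ characters, so the lemma follows from Minkowski's
inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropRec}]
Let $\cE$ be the set in Lemma \ref{LemSmall}. The functions $F_a$ are finitely
many trigonometric polynomials, so their common almost periods are relatively
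dense. That is, there is $\ell=\ell(q)>0$ such that every interval of length
$\ell$ contains a number $s$ with
\begin{align}\label{period}
  |F_a(u+s)-F_a(u)|\le1\qquad(u\in\RR,\ a\in G).
\end{align}
Let $X$ be large in terms of $q$, and choose such an $s$ with
$s+\log(y+1)\in[\log X-\ell,\log X]$.

By Lemma \ref{LemSmall}, inequality \eqref{small} holds for all of
$a_1,\dots,a_r$ outside a subset of $I_y$ of measure at most
$rq^{-1/6}|I_y|\le\frac14|I_y|$. By Lemma \ref{LemLarge} with $v=s+\log y$, we have
\begin{align}\label{large}
  \bigl|E(e^{u+s};q,a_j)+c(q,a_j)-F_{a_j}(u+s)\bigr|\le1\qquad(1\le j\le r)
\end{align}
outside a subset of $I_y$ of measure $O(rq^{-3}\LL^2)$, which is also at most
$\frac14|I_y|$. For the remaining $u\in I_y$, we combine \eqref{small},
\eqref{period}, \eqref{large} and \eqref{early} to obtain
\begin{align*}
  E(e^{u+s};q,a_j)-E(e^{u+s};q,a_{j+1})
  &=\frac{\phi(q)}{e^{u/2}}\bigl(\theta(y;q,a_j)-\theta(y;q,a_{j+1})\bigr)
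    +O(q^{1/3})\\
  &\ge\frac{\phi(q)\LL^{-8}}{\sqrt{2\phi(q)\LL^{8}}}-O(q^{1/3})
  >\frac{\sqrt q}{\LL^{13}}
\end{align*}
for $1\le j<r$. Thus $e^{u+s}\in\mathcal P(a_1,\dots,a_r)$ for a set of $u$ of
measure at least $\frac12q^{-2}$. These points lie in $[e^{-\ell-1}X,X]$, and so
\[
  \meas\bigl(\mathcal P(a_1,\dots,a_r)\cap[e^{-\ell-1}X,X]\bigr)
  \ge\tfrac12q^{-2}e^{-\ell-1}X
\]
for all large $X$. This proves the proposition.
\end{proof}

\section{\textbf{Distribution of small primes among the residue classes}}

In this section we prove Proposition \ref{PropGrid}. No hypothesis on zeros is
used. We write
\[
  U\ceq\phi(q)\LL ,
\]
which is roughly the mean gap between the small primes of one class. We first
bound the number of classes that have primes near $n$ given positions. The bound
has to be uniform in $n$, and it must not lose any power of $q/\phi(q)$.

\begin{lemma}\label{LemSieve}
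Let $0<\e<1$. There is a constant $C_1=C_1(\e)\ge1$ such that the following holds
for $q\ge q_0(\e)$. Let $1\le n\le\LL^{1-\e}$ and $\LL^{-1+\e}\le\delta\le1$, and
let $J_1,\dots,J_n\subset[\phi(q),\phi(q)\LL^{8}]$ be intervals of length at most
$\delta U$. Then the number of tuples
$(p_1,\dots,p_n)\in J_1\times\cdots\times J_n$ of distinct primes that lie in a
common reduced class modulo $q$ is at most
\[
  (C_1n\delta)^{n}\phi(q).
\]
\end{lemma}

\begin{proof}
Write $p_j=a+k_jq$ with $1\le a\le q$ and $(a,q)=1$. The integers $k_j$ are
distinct and lie in $[0,\LL^8]$. Put $h=\delta U/q$, so that $h\ge\LL^{\e/2}$.
Each $k_j$ lies in a block of $\lfloor h\rfloor+2$ consecutive integers that
depends only on $J_j$. Let
\[
  w=\LL^{\e/10},\qquad W=\prod_{p\le w}p,\qquad z=q^{1/(10n)} .
\]
For large $q$ we have $W\le q^{1/2}$ and $w<\LL^8<z<\phi(q)$. In particular, no
$p_j$ is divisible by a prime $p\le z$. We choose in turn the class $b$ of $a$
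modulo $W$, the integers $k_j$, and the number $a$.

The class $b$ is nonzero modulo each prime $p\le w$ that divides $q$. Since
\[
  \sum_{p\mid q,\ p>w}\frac1p\le\sum_{w<p\le\LL}\frac1p+1\ll_\e1,
\]
the number of choices for $b$ is at most
\begin{align}\label{count1}
  W\prod_{p\le w,\ p\mid q}\Bigl(1-\frac1p\Bigr)\ll_\e W\frac{\phi(q)}{q}.
\end{align}

Fix $b$. For each prime $p\le w$ with $p\nmid q$, the condition $p\nmid b+k_jq$
excludes one class for $k_j$ modulo $p$. We have
$\sum_{p\le w}\frac{\log p}{p}=\frac{\e}{10}\log\LL+O(1)\le\frac14\log h$. By Lemma
\ref{LemLS}, the number of choices for each $k_j$ is therefore at most
\begin{align}\label{count2}
  4(h+2)\prod_{p\le w,\ p\nmid q}\Bigl(1-\frac1p\Bigr)
  \ll\frac{hq}{\phi(q)\log w}\ll_\e\frac{\delta\LL}{\log\LL}.
\end{align}

Now fix $k_1,\dots,k_n$ as well, and write $a=b+Wt$. Then $t$ lies in a block of
$K=\lceil q/W\rceil$ consecutive integers, and $q^{1/2}\le K\le2q/W$. If
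$\LL^8<p\le z$ and $p\nmid q$, the numbers $k_jq$ are distinct modulo $p$ and
$p\nmid W$. Hence $t$ avoids $n$ classes modulo $p$. Moreover
\[
  n\sum_{\LL^8<p\le z}\frac{\log p}{p}\le n\log z=\frac{\LL}{10}\le\frac14\log K,
  \qquad
  \sum_{\substack{\LL^8<p\le z\\ p\nmid q}}\frac1p
  \ge\log\frac{\LL}{n\log\LL}-O(1),
\]
by Mertens' estimates. So Lemma \ref{LemLS} shows that the number of choices for
$t$ is at most
\begin{align}\label{count3}
  \frac{8q}{W}\Bigl(\frac{C'n\log\LL}{\LL}\Bigr)^{n}
\end{align}
with an absolute constant $C'$. Multiplying \eqref{count1}, the $n$-th power of
\eqref{count2}, and \eqref{count3}, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropGrid}]
We use Lemma \ref{LemSieve} with $\e/2$ in place of $\e$, and we let $C_1$ be the
corresponding constant. Put
\[
  \eta_0=\frac{\alpha}{16C_1^2},\qquad
  \eta=\frac{\lfloor\eta_0\LL\rfloor}{\LL},\qquad
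  \beta=\frac{\alpha\eta_0}{16},\qquad
  N=\Bigl\lceil\frac{50}{\beta}\,rd\log B\Bigr\rceil,\qquad
  Z=(2r)^{2N}.
\]
Then $\eta_0/2\le\eta\le\eta_0$ for large $q$, and $\eta U$ is a positive integer
multiple of $\phi(q)$. The number $Z$ satisfies the required bound. Since
$rd\le\sqrt B$, we can choose $B_0$ so large that
\begin{align}\label{Bbig}
  N\le\frac{\alpha B}{4},\qquad B\ge\frac{16}{\beta},\qquad B\ge8C_1 .
\end{align}
By the prime number theorem, we may also assume that
\begin{align}\label{Cheb}
  \pi(t)\le2t/\LL\qquad\text{for all }t\ge\phi(q).
\end{align}

We first choose the times at which the classes will be observed. Let $H=\eta NU$.
By \eqref{Bbig} and \eqref{Cheb} we have $\pi(H)\le\frac12\alpha B\phi(q)$. So the
classes in $\cA$ contain at least $\frac12\alpha B\phi(q)$ primes in $(H,BU]$. This
interval is covered by the intervals $(\lambda H,(\lambda+1)H]$ with integers
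$1\le\lambda\le BU/H$. For one of them, say $(Y,Y+H]$, the classes in $\cA$
therefore contain at least $\frac12\alpha\eta N\phi(q)$ primes in $(Y,Y+H]$. Put
\[
  t_i=Y+i\eta U\qquad(0\le i\le N).
\]
These numbers are multiples of $\phi(q)$, and
$t_N\le2Y\le2BU\le\phi(q)\LL^8$. Hence they belong to $\cY$. We call the $N$
intervals $(t_{i-1},t_i]$ \emph{windows}.

Next we construct $\cA'$. Call a prime in a window \emph{isolated} if no other
prime in that window is congruent to it modulo $q$. By Lemma \ref{LemSieve} with
$n=2$ and $\delta=\eta$, the number of primes $p\nmid q$ in $(Y,Y+H]$ that are not
isolated is at most
\[
  N(2C_1\eta)^2\phi(q)\le\tfrac14\alpha\eta N\phi(q).
\]
So the classes in $\cA$ contain at least
$\frac14\alpha\eta N\phi(q)\ge2\beta N\phi(q)$ isolated primes. A single class
contains at most $N$ of them. It follows that at least $\beta\phi(q)$ classes in
$\cA$ contain at least
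\[
  n\ceq\lceil\beta N\rceil
\]
isolated primes each. From these classes we discard those that contain a prime
$p\le\beta U/8$, and those that contain more than $m\ceq16B/\beta$ primes
$p\le2BU$. By \eqref{Cheb}, each of the two conditions removes at most
$\frac14\beta\phi(q)$ classes. Let $\cA'$ be the set that remains, so that
\begin{align}\label{Aprime}
  |\cA'|\ge\tfrac12\beta\phi(q).
\end{align}

We now record the trajectory of each class with finite precision. Put
\[
  \delta=\frac{1}{C_1n(2r)^{5/\beta}},\qquad \tau=\frac{\delta}{8B},\qquad
  \bm v(a)=\Bigl(\Bigl\lfloor\frac{\theta(t_i;q,a)}{\tau}\Bigr\rfloor\Bigr)_{0\le i\le N}
  \quad(a\in\cA').
\]
Since $n\le N\ll_{\e,\alpha}\LL^{1-\e}(\log\LL)^2$ and $r\le\log\LL$, we have for
large $q$
\begin{align}\label{params}
  n\le\LL^{1-\e/2},\qquad \LL^{-1+\e/2}\le\delta\le1,\qquad
  \LL^{-8}\le\tau\le\tfrac18 .
\end{align}
We need two properties of the map $\bm v$.

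The first is that its coordinates take few values. Let $a\in\cA'$. There are at
most $m$ primes $p\le2BU$ in the class $a$. Each of them satisfies
$\beta/8<p/U\le2B$, and hence $|\log(p/U)|\le m$. Thus $\theta(t_i;q,a)$ lies
within $m^2$ of $j\log U$ for some integer $0\le j\le m$. It follows that all
coordinates of all the vectors $\bm v(a)$ lie in one set $\Omega\subset\ZZ$ with
$|\Omega|\le(m+1)(2m^2/\tau+2)$. By \eqref{Bbig} and $2r\le r^2\le B$, we have
$m\le B^2$ and $1/\tau\le B^{3+5/\beta}$. Therefore
\begin{align}\label{alphabet}
  |\Omega|\le8B^{9+5/\beta}\le B^{15/\beta}\eqqcolon M .
\end{align}

The second is that its fibres are small. Fix $a\in\cA'$ and $n$ isolated primes
$p_1,\dots,p_n$ in the class $a$. They lie in distinct windows. Suppose that
$a'\in\cA'$ satisfies $\bm v(a')=\bm v(a)$. If $(t_{i-1},t_i]$ is the window of
$p_j$, then
\[
  \bigl|\theta(t_i;q,a')-\theta(t_{i-1};q,a')-\log p_j\bigr|<2\tau .
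\]
All primes in this window lie in $(Y,2Y]$, and $Y\ge\phi(q)$ is large. So the class
$a'$ contains exactly one prime $p_j'$ in the window, and
$|\log p_j'-\log p_j|<2\tau$. By the mean value theorem,
\[
  |p_j'-p_j|<4BU\tau=\tfrac12\delta U .
\]
The primes $p_1',\dots,p_n'$ are distinct, and they determine $a'$. In view of
\eqref{params}, Lemma \ref{LemSieve} shows that the number of such $a'$ is at most
\begin{align}\label{fibre}
  (C_1n\delta)^{n}\phi(q)=(2r)^{-5n/\beta}\phi(q)\le(2r)^{-5N}\phi(q)
  \le Z^{-2}|\cA'| .
\end{align}
In the last step we used \eqref{Aprime} and $(2r)^N\ge N\ge2/\beta$.

Finally, choose $Z$ elements of $\cA'$ independently and uniformly. By
\eqref{fibre}, the probability that two of them have the same image under $\bm v$
is at most $\binom Z2Z^{-2}\le\frac12$. Suppose that this does not happen, and let
$\cV\subset\Omega^{N+1}$ be the set of the $Z$ images. By \eqref{alphabet} and the
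choice of $N$ we have $M^{2rd}\le2^{N}\le(2r)^{N-1}$, and so
\[
  |\cV|=(2r)^{2N}>(2r)^{N+1}M^{2r(d-1)} .
\]
By Lemma \ref{LemSS}, the projection of $\cV$ to some coordinates $i_1,\dots,i_d$
contains a product $\Omega_1\times\cdots\times\Omega_d$ of sets of $2r$ integers.
Keeping every second element of $\Omega_k$, we obtain integers
$b_{k,1}<\cdots<b_{k,r}$ with consecutive differences at least $2$. For each
$\bm z\in\{1,\dots,r\}^d$, one of the chosen classes, which we call $a_{\bm z}$,
satisfies
\[
  \Bigl\lfloor\frac{\theta(t_{i_k};q,a_{\bm z})}{\tau}\Bigr\rfloor=b_{k,z_k}
  \qquad(1\le k\le d).
\]
If $z_k>z_k'$, then
$\theta(t_{i_k};q,a_{\bm z})-\theta(t_{i_k};q,a_{\bm z'})>\tau\ge\LL^{-8}$. Hence
$(a_{\bm z})$ is an $(r,d)$-grid with $y_k=t_{i_k}$, and the proposition follows.
\end{proof}

\section{\textbf{Orderings in prime number races}}

From now on we assume $\GRH$, and $\cE$ denotes the set in Proposition
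\ref{PropRec}. We first record how a grid gives a race.

\begin{lemma}\label{LemRace}
Let $q$ be large and $2\le r\le\LL$. Every $(r,r!)$-grid in $G\setminus\cE$
contains $r$ classes whose race is strongly exhaustive.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_{r!}$ be the permutations of $\{1,\dots,r\}$. Let $a_j$
be the member of the grid with index $(\sigma_1(j),\dots,\sigma_{r!}(j))$. By
\eqref{grid}, at time $y_i$ the numbers $\theta(y_i;q,a_j)$ are ordered in the same
way as the numbers $\sigma_i(j)$, with gaps at least $\LL^{-8}$. So every
rearrangement of $a_1,\dots,a_r$ satisfies \eqref{early} for some $y\in\cY$, and
Proposition \ref{PropRec} applies to each of them.
\end{proof}

Next we check that every dense set of classes contains enough small primes for
Proposition \ref{PropGrid} to apply.

\begin{lemma}\label{LemDense}
Let $0<\e,\alpha<1$ and $q\ge q_0(\e,\alpha)$. Let $2\le r\le\log\LL$ and
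$1\le d\le\LL^{1-\e}$. If $\cA\subset G$ and $|\cA|\ge\alpha\phi(q)$, then
$\cA\setminus\cE$ contains an $(r,d)$-grid.
\end{lemma}

\begin{proof}
Put $\cA_0=\cA\setminus\cE$, $B=\LL^6$ and $X=B\phi(q)\LL$. Then
$|\cA_0|\ge\frac12\alpha\phi(q)$, and
\[
  \sum_{a\in\cA_0}\psi(X;q,a)=\frac{|\cA_0|}{\phi(q)}\psi(X,\chi_0)
  +\frac1{\phi(q)}\sum_{\chi\ne\chi_0}\psi(X,\chi)\sum_{a\in\cA_0}\ol\chi(a).
\]
Lemma \ref{LemEF} with $T=X$ gives $\psi(X,\chi)\ll X^{1/2}\LL^2$ for
$\chi\ne\chi_0$. By the Cauchy--Schwarz inequality and orthogonality, the last term
above is $\ll X^{1/2}\LL^2|\cA_0|^{1/2}\le X\LL^{-3/2}$. Furthermore
$\psi(X,\chi_0)\sim X$ and $\log X\sim\LL$ as $q\to\infty$, and the higher prime
powers contribute $O(X^{1/2})$. Hence the classes in $\cA_0$ contain at least
$\frac13\alpha X/\LL=\frac13\alpha B\phi(q)$ primes $p\le X$. We conclude by
applying Proposition \ref{PropGrid} to $\cA_0$, with $\alpha/3$ in place of
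$\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDense}]
For large $q$, the condition \eqref{range} implies
\begin{align}\label{factorial}
  r\le\log\LL,\qquad r!\le r^r\le\exp(r\log\log\LL)\le\LL^{1-\e}.
\end{align}
The first assertion thus follows from Lemma \ref{LemDense} with $d=r!$ and Lemma
\ref{LemRace}. For the second, we start from $G$ and remove one strongly exhaustive
race at a time. This is possible as long as at least $\alpha\phi(q)$ classes
remain.
\end{proof}

For Theorem \ref{ThmAll} we choose members of a grid at random, as in the
probabilistic construction of scrambling families of permutations (see Spencer
\cite{Sp}).

\begin{proof}[Proof of Theorem \ref{ThmAll}]
Let $d=\lfloor\LL^{1-\e/2}\rfloor$ and $J=\lceil\exp(\LL^{1-\e})\rceil$. By Lemma
\ref{LemDense} with $\e/2$ in place of $\e$, the set $\cA\setminus\cE$ contains an
$(r,d)$-grid $(a_{\bm z})$. Choose $\bm z^{(1)},\dots,\bm z^{(J)}$ independently
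and uniformly from $\{1,\dots,r\}^d$. For distinct indices $j_1,\dots,j_r$, the
probability that no coordinate $i$ satisfies
\begin{align}\label{scramble}
  \bigl(z_i^{(j_1)},\dots,z_i^{(j_r)}\bigr)=(r,r-1,\dots,1)
\end{align}
is $(1-r^{-r})^d\le\exp(-d/r^r)$. As in \eqref{factorial}, we have
$r^r\le\LL^{\e/4}$, and therefore
\[
  J^r\exp(-d/r^r)\le\exp\bigl(2r\LL^{1-\e}-\tfrac12\LL^{1-3\e/4}\bigr)<1
\]
for large $q$. So we can fix the vectors in such a way that every ordered
$r$-tuple of distinct indices satisfies \eqref{scramble} for some $i$. In
particular the vectors are distinct, and
$\mathcal B=\{a_{\bm z^{(j)}}:1\le j\le J\}$ has $J$ elements. By \eqref{grid} and
\eqref{scramble}, every ordered $r$-tuple of distinct elements of $\mathcal B$
satisfies \eqref{early} for some $y\in\cY$. The theorem now follows from
Proposition \ref{PropRec}.
\end{proof}

It remains to count the exhaustive races. Here we apply Proposition
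\ref{PropGrid} with a value of $B$ that does not depend on $q$, and we use the
averaging argument that is familiar from supersaturation in extremal graph theory
\cite{ES}.

\begin{proof}[Proof of Theorem \ref{ThmProp}]
Let $B_0$ and $C_0$ be the constants in Proposition \ref{PropGrid} for the given
$\e$ and for $\alpha=\frac12$. Put $\cA=G\setminus\cE$, $d=r!$ and
$B=\max\{B_0,(rd)^2\}$. By \eqref{factorial}, the numbers $r$, $d$ and $B$ lie in
the ranges required there. By the prime number theorem, there are
$(1+o(1))B\phi(q)$ primes $p\le B\phi(q)\LL$ as $q\to\infty$, uniformly in $r$. At
most $2\LL+q^{2/3}(B\LL+1)$ of them divide $q$ or lie in a class of $\cE$. Hence
Proposition \ref{PropGrid} applies to $\cA$. Since $\log B\ll_\e r\log r$, it gives
$\cA'\subset\cA$ and $Z$ with
\[
  |\cA'|\ge\phi(q)/C_0,\qquad \log Z\ll_\e r^2(\log r)^2\,r!\ll r^3\,r! .
\]

Let $\kappa$ be the proportion of tuples in $(\cA')^r$ whose race is strongly
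exhaustive. Choose $Z$ elements of $\cA'$ independently and uniformly. By
Proposition \ref{PropGrid} and Lemma \ref{LemRace}, with probability at least
$\frac12$ some $r$ of them form a strongly exhaustive race. For any fixed set of
$r$ of the $Z$ positions, this happens with probability $\kappa$. Therefore
$\binom Zr\kappa\ge\frac12$, and the number of strongly exhaustive tuples is at
least
\[
  \kappa|\cA'|^r\ge\frac12\Bigl(\frac{\phi(q)}{C_0Z}\Bigr)^{r}
  \ge\exp(-Cr^4\,r!)\,\phi(q)^r
\]
for a suitable $C=C(\e)$. Every element of
$\mathcal P(a_{\sigma(1)},\dots,a_{\sigma(r)})$ is a solution of \eqref{race}, so
Theorem \ref{ThmProp} follows.
\end{proof}

\end{document}
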